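\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Px}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Risk}{\mathrm{R}_{\ell}}
\newcommand{\Diam}{\mathrm{D}_{\ell}}
\newcommand{\Inv}{\mathcal{E}_{\ell}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\DIS}{\mathrm{DIS}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\fs}{f^{\star}}
\newcommand{\lb}{\bar{\ell}}
\newcommand{\hs}{\hat{\mathfrak{s}}}
\newcommand{\ophi}{\mathring{\phi}_{\ell}}
\newcommand{\oM}{\mathring{\mathrm{M}}_{\ell}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Analysis of Active Learning\\ with Surrogate Losses}
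\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An active learner chooses which points of an unlabeled sample to have labeled, aiming for a small error rate with few labels. Hanneke and Yang gave a method for this problem that works with any classification-calibrated surrogate loss, and proved a general bound on the number of labels it needs. Their proof relies on Koltchinskii's data-dependent risk bounds, and through them on Talagrand's concentration inequality and the contraction principle. This work gives a short, self-contained proof of the same theorem, for the same algorithm, with slightly better constants. It rests on a single inequality between two exponential moments of a supremum, proved by a brief induction on the sample size. The only other tools are symmetrization and the inequalities of Jensen, Cauchy--Schwarz, Markov and Chernoff.
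\end{abstract}

\section{Introduction}

In binary classification, performance is measured by the probability of a mistake, but that quantity is hard to optimize, and most practical methods work with a \emph{surrogate} loss instead. In \emph{active} learning there is a second concern: labels are costly, and the learner must decide which ones to request. Hanneke and Yang \cite{HY} showed how to treat the two issues together. Their algorithm keeps a set of candidate functions and requests a label only where the candidates disagree in sign. It periodically discards candidates whose empirical surrogate risk exceeds the best one by more than a data-dependent threshold. Their main theorem \cite[Theorem~18]{HY} bounds the numbers of labeled and unlabeled points this method needs. Their explicit results for VC subgraph classes and entropy conditions are derived from it.

In this work, we are interested in how much machinery that theorem requires. Its difficulty lies in the threshold, which must be large enough to protect the optimal function and small enough to remove poor ones. In \cite{HY} both facts are imported, as Lemma~15, from Koltchinskii \cite{K06}. The tools behind that lemma \cite[Section~2]{K06} are Talagrand's inequality \cite{T96}, in the forms of Bousquet \cite{B02} for upper tails and Klein \cite{Kl02} for lower tails, together with symmetrization and the contraction principle \cite{LT}.

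We find that neither Talagrand's inequality nor contraction has to be invoked. The analysis involves three random suprema: of the empirical process, of the Rademacher process, and of the empirical second moments. Instead of concentrating each around its own mean, we compare all three with \emph{one number}, an exponential moment of the Rademacher supremum. Their upper tails then follow from Markov's inequality. It remains to show that the Rademacher supremum is rarely far below that number. This follows from the inequality
\[
\E[e^{S}]\;\E[e^{-2S}]\le e^{3qv},
\]
where $S$ is the supremum of a centered empirical process on $q$ points, whose summands are bounded by $1/5$ and have variance at most $v$. We prove this by induction on $q$, using little more than the fact that $e^{x}+e^{-2x}$ decreases near $0$. The complete proof of the theorem, including all the concentration it needs, is in Appendix~\ref{app:proofs}.

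\subsection{Related Work}

The algorithm and the theorem are due to Hanneke and Yang \cite{HY}. So is the outline of the deterministic part of our proof: splice each candidate with the optimal function, induct over dyadic scales, and count the label requests. We only condense that part; our contribution is the probabilistic part. Their method belongs to the disagreement-based family \cite{BBL,K10,H14}, and it converts surrogate risk into error rate in the manner of Zhang \cite{Z04} and Bartlett, Jordan and McAuliffe \cite{BJM}. More recently, Ganju et al.\ \cite{G25} weakened the assumption that the optimal function lies in the class, using a different algorithm, convex classes and a regression oracle. We are not aware of another proof of the general theorem.

Data-dependent bounds like our Lemma~\ref{lem:threshold} were developed by Koltchinskii \cite{K06} and by Bartlett, Bousquet and Mendelson \cite{BBM}. Up to numerical constants, both of our lemmas follow from known results, and what we offer is a shorter route to them. Bounding the product of a positive and a negative exponential moment, by an induction that preserves convexity, is an idea of Maurey \cite{M91}. The closest earlier work is that of Samson \cite{S07}, who extended Maurey's infimum-convolution method to general product measures and deduced deviation inequalities for suprema of sums. Our Lemma~\ref{lem:product} follows that scheme, but needs no infimum-convolution operator or cost function. Its comparison with the maximizer computed without one sample point is familiar from the entropy method \cite{KR}. The symmetrization arguments are classical \cite{GZ}.

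\section{Definitions}

We use the setting of \cite{HY}. Let $Z_k=(X_k,Y_k)$, $k\ge1$, be i.i.d.\ points of $\X\times\{-1,+1\}$, and let $\Px$ be the law of $X_1$. Let $\F^*$ be the set of measurable functions $\X\to[-\infty,\infty]$, and fix a class $\F\subseteq\F^*$. The error rate of $h$ is $\er(h)=\mathbb{P}(\sign(h(X_1))\ne Y_1)$. For $\HH\subseteq\F^*$, let $\DIS(\HH)$ be the set of points at which two members of $\HH$ differ in sign. Let $[\HH]$ be the set of $f\in\F^*$ with $\inf_{h\in\HH}h\le f\le\sup_{h\in\HH}h$ pointwise. As in \cite{HY}, the sets and functions arising in definitions and proofs are assumed measurable.

\subsection{Surrogate Loss Functions}

Fix a classification-calibrated loss $\ell:[-\infty,\infty]\to[0,\infty]$. Write $\ell_h(x,y)=\ell(h(x)y)$ and $\Risk(h)=\E\,\ell_h(Z_1)$, and suppose $\lb=1\vee\sup_{h\in\F}\sup_z\ell_h(z)$ is finite. Let $\fs$ be a function that minimizes the conditional $\ell$-risk at every $x$. By calibration, $\fs$ also minimizes the error rate. For a set $\HH$ containing $\fs$, let
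\[
\HH(\gamma;\ell)=\{h\in\HH:\Risk(h)-\Risk(\fs)\le\gamma\},\qquad
\HH(\eps;01)=\{h\in\HH:\er(h)-\er(\fs)\le\eps\}.
\]
The two kinds of excess risk are related through
\[
\Gamma_\ell(\eps)=\sup\big(\{\gamma>0:\F^*(\gamma;\ell)\subseteq\F^*(\eps;01)\}\cup\{0\}\big),\qquad
\Inv(\gamma)=\inf\{\eps>0:\gamma\le\Gamma_\ell(\eps)\}.
\]
Calibration makes $\Gamma_\ell(\eps)$ positive for $\eps>0$ \cite{BJM}. Directly from the definitions, $\Inv$ is nondecreasing, $\Inv(\Gamma_\ell(\eps))\le\eps$, and
\begin{equation}\label{eq:transfer}
\Risk(h)-\Risk(\fs)<\gamma\quad\Longrightarrow\quad\er(h)-\er(\fs)\le\Inv(\gamma).
\end{equation}
For $\U\subseteq\X$, the \emph{spliced} function $h_\U$ equals $h$ on $\U$ and $\fs$ elsewhere, and $\HH_\U=\{h_\U:h\in\HH\}$.

\subsection{Localized Sample Complexities}

Let $\xi_1,\xi_2,\ldots$ be independent uniform signs, independent of the data. For $\HH\subseteq\F^*$, let $\G(\HH)=\{\ell_h-\ell_{h'}:h,h'\in\HH\}$, a class closed under negation. For a finite index set $I$, define the nonnegative quantities
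\[
\Delta(\HH;I)=\sup_{g}\sum_{k\in I}\big(\E g(Z_k)-g(Z_k)\big),\quad
A(\HH;I)=\sup_{g}\sum_{k\in I}\xi_kg(Z_k),\quad
W(\HH;I)=\sup_{g}\sum_{k\in I}g(Z_k)^2,
\]
where $g$ ranges over $\G(\HH)$. Their distribution-dependent counterparts are
\[
\phi_\ell(\HH;q)=\tfrac1q\,\E\,\Delta(\HH;\{1,\ldots,q\}),\qquad
\Diam(\HH)^2=\sup_{g\in\G(\HH)}\E\,g(Z_1)^2 .
\]
The theorem is stated for an arbitrary monotone upper bound on $\phi_\ell$, such as an entropy integral.

\begin{definition}[{\cite[Definition~16]{HY}}]\label{def:phi}
Let $\ophi(\sigma,\HH;q)$ be any quantity with the following properties whenever $\fs\in\HH\subseteq\HH'\subseteq[\F]$:
\begin{align}
\phi_\ell(\HH;q)&\le\ophi(\sigma,\HH;q)&&\text{if }\sigma\ge\Diam(\HH),\label{eq:phi1}\\
\ophi(\sigma,\HH_\U;q)&\le\ophi(\sigma',\HH';q')&&\text{if }0\le\sigma\le\sigma',\ q'\le q,\ \U\subseteq\X.\label{eq:phi2}
\end{align}
\end{definition}

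Fix a constant $\tilde K\ge600$. With $\sigma=\Diam([\HH](\gamma_2;\ell))$, define
\[
\oM(\gamma_1,\gamma_2;\HH,s)=\min\Big\{q\ge1:\ \tilde K\Big(\ophi(\sigma,\HH;q)+\sigma\sqrt{s/q}+\lb s/q\Big)\le\gamma_1\Big\},
\]
where $q$ ranges over integers and $\min\emptyset=\infty$.

\section{Active Learning with the Surrogate Loss}

The method of \cite{HY} takes a confidence function $\hs:\mathbb{N}\to[1,\infty)$ and uses the threshold
\[
T(\HH;I,s)=12\,A(\HH;I)+34\sqrt{s\,W(\HH;I)}+752\,\lb s .
\]

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1} (Hanneke and Yang), with unlabeled budget $u$ and label budget $n$.\\[3pt]
0. Start with $V=\F$ and $Q=\emptyset$.\\
1. For $m=2,3,\ldots,u$, as long as fewer than $n$ labels have been requested:\\
2. \quad If $X_m\in\DIS(V)$, request $Y_m$ and add $m$ to $Q$.\\
3. \quad If $m$ is a power of $2$, keep only those $h\in V$ for which
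\[
\textstyle\sum_{k\in Q}(\ell_h-\ell_{h'})(Z_k)\le T(V;Q,\hs(m))\quad\text{for all }h'\in V,
\]
\phantom{3.} \quad and then empty $Q$.\\
4. Output any $\hat h\in V$.
\end{minipage}}
\end{center}

Step 3 is the update of \cite[Sections 4 and 6.3]{HY}, with both sides multiplied by $|Q|\vee1$. Since $T>0$, it never empties $V$. In \cite{HY} the output is an empirical risk minimizer in $V$, but the choice will not matter.

In outline, the analysis goes as follows. Between updates, the region $D=\DIS(V)$ is fixed, and the spliced functions in $V_D$ coincide outside it. An update therefore acts as if it compared the members of $V_D$ on a fully labeled i.i.d.\ sample. If the uniform deviation $\Delta$ on that sample is at most $T$, then $\fs$ is kept. The excess risk of each spliced survivor is at most $\Delta+T$ divided by the sample size. So we need only two things: that $\Delta\le T$, and that $\Delta+T$ is small.

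\section{Main Result}

\begin{theorem}\label{thm:main}
Suppose $\fs\in\F$, and fix $\hs:\mathbb{N}\to[1,\infty)$. Let $j_\ell=-\lceil\log_2\lb\rceil$ and $u_{j_\ell-2}=u_{j_\ell-1}=1$. For each integer $j\ge j_\ell$, let
\[
\C_j=\F(\Inv(2^{2-j});01),\qquad \U_j=\DIS(\C_j),\qquad \F_j=(\C_j)_{\U_j},
\]
and let $u_j$ be a power of $2$ with
\begin{equation}\label{eq:uj}
u_j\ge 2\,\oM\big(2^{-j-1},2^{2-j};\F_j,\hs(u_j)\big)\vee u_{j-1}\vee2u_{j-2}.
\end{equation}
Let $\eps\in(0,1)$, $s\ge1$ and $j_\eps=\lceil\log_2(1/\Gamma_\ell(\eps))\rceil$. If
\[
u\ge u_{j_\eps}\qquad\text{and}\qquad n\ge s+2\sum_{j=j_\ell}^{j_\eps}\Px(\U_j)\,u_j,
\]
then Algorithm 1 examines at most $u$ points, requests at most $n$ labels, and outputs $\hat h$ with $\er(\hat h)-\er(\fs)\le\eps$ with probability at least
\[
1-2^{-s}-\sum_{i=1}^{\log_2u_{j_\eps}}5e^{-\hs(2^i)} .
\]
\end{theorem}

This is Theorem~18 of \cite{HY}, with $2$ in place of $2e$ in the label budget and $5$ in place of $6$ in the failure probability. (There $\U_j$ is defined as $\DIS(\F_j)$, which is the same set because $\fs\in\C_j$.) The constant $\tilde K$ is left unspecified in \cite{HY}, subject to the validity of their Lemma~15. Applied to a one-element class, that lemma forces $\tilde K>752$, so our condition $\tilde K\ge600$ covers every admissible value. The derivations of Corollary~20 and Theorems 8, 9 and 12--14 in \cite{HY} use Theorem~18 only through its statement. They apply unchanged, and we do not repeat them.

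\section{General Inequalities}

The proof of Theorem~\ref{thm:main} rests on two lemmas, neither of which is specific to active learning.

\begin{lemma}\label{lem:product}
Let $\omega_1,\ldots,\omega_q$ be i.i.d., and let $\G$ be a nonempty set of functions with $|g|\le1/5$, $\E g(\omega_1)=0$ and $\E g(\omega_1)^2\le v$. Then $S=\sup_{g\in\G}\sum_{i\le q}g(\omega_i)$ satisfies
\[
\E[e^{S}]\;\E[e^{-2S}]\le e^{3qv}.
\]
\end{lemma}

The unequal exponents are what make the proof short. Adding a sample point changes the logarithm of $\E[e^S]$ by a centered linear term plus a nonnegative remainder. The remainder appears once with a plus sign and, by convexity, at least twice with a minus sign. It can therefore be discarded without ever being estimated.

We apply Lemma~\ref{lem:product} just once, to the Rademacher supremum $A$, and obtain the two facts needed above.

\begin{lemma}\label{lem:threshold}
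Let $\HH\subseteq\F^*$ be nonempty, with $\ell_h\le\lb$ for all $h\in\HH$. Let $|I|=q\ge1$ and $s\ge1$. With probability at least $1-5e^{-s}$, the quantities $\Delta=\Delta(\HH;I)$ and $T=T(\HH;I,s)$ satisfy
\[
\Delta\le T\qquad\text{and}\qquad
\frac{\Delta+T}{q}<1200\Big(\phi_\ell(\HH;q)+\Diam(\HH)\sqrt{s/q}+\lb s/q\Big).
\]
\end{lemma}

\appendix
\section{Main Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The budgets are respected by Step 1. If $j_\eps<j_\ell$, then $\Gamma_\ell(\eps)>\lb$ and every $h\in\F$ has excess error at most $\eps$, so assume $j_\eps\ge j_\ell$.

Call $V\subseteq\F$ \emph{$\gamma$-accurate} if $\fs\in V$ and $\Risk(h_{\DIS(V)})-\Risk(\fs)<\gamma$ for all $h\in V$. Such a set has two properties.
\begin{itemize}
\item[(i)] Every subset containing $\fs$ is $\gamma$-accurate. Indeed, shrinking $\DIS(V)$ replaces values of $h$ by values of $\fs$, which cannot increase the $\ell$-risk.
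\item[(ii)] $V\subseteq\F(\Inv(\gamma);01)$. This follows from \eqref{eq:transfer}, since $h$ and $h_{\DIS(V)}$ have the same sign everywhere.
\end{itemize}
Let the algorithm run without budgets; the actual run is an initial segment of this one. Let $V^m$ be the candidate set after index $m$ is processed, with $V^1=\F$.

\emph{One update.} Fix $m=2q$, a power of $2$, and put $V=V^q$, $D=\DIS(V)$ and $I=\{q+1,\ldots,m\}$. At the update, $Q=\{k\in I:X_k\in D\}$. The function $\ell_{h_D}-\ell_{h'_D}$ equals $\ell_h-\ell_{h'}$ when $x\in D$ and vanishes otherwise. Hence Step 3 keeps $h$ exactly when
\[
\sum_{k\in I}(\ell_{h_D}-\ell_{h'_D})(Z_k)\le T:=T(V_D;I,\hs(m))\quad\text{for all }h'\in V.
\]
Each such sum is within $\Delta:=\Delta(V_D;I)$ of $q(\Risk(h_D)-\Risk(h'_D))$. The set $V$ is independent of $(Z_k,\xi_k)_{k\in I}$, so Lemma~\ref{lem:threshold} applies to $V_D$ conditionally on $V$. Suppose its conclusion holds and $\fs\in V$. For $h=\fs$ the sums are at most $\Delta\le T$, so $\fs$ is kept. Taking $h'=\fs$ shows that every kept $h$ has $q(\Risk(h_D)-\Risk(\fs))\le\Delta+T$. Since $\DIS(V^m)\subseteq D$, the argument for (i) shows that $V^m$ is $\gamma_m$-accurate, where
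\begin{equation}\label{eq:gamma}
\gamma_m=1200\Big(\phi_\ell(V_D;q)+\Diam(V_D)\sqrt{\hs(m)/q}+\lb\,\hs(m)/q\Big).
\end{equation}
From now on, suppose the conclusion of Lemma~\ref{lem:threshold} holds at every update $m\le u_{j_\eps}$. This fails with probability at most $\sum_{i=1}^{\log_2u_{j_\eps}}5e^{-\hs(2^i)}$. In particular, $\fs$ survives all these updates.

\emph{Accuracy.} We show by induction that $V^{u_j}$ is $2^{-j}$-accurate for $j_\ell-2\le j\le j_\eps$. For $j<j_\ell$ this holds because $\lb<2^{-j}$. For $j\ge j_\ell$, consider the update at $m=u_j$. Since $q\ge u_{j-2}$, the set $V=V^q$ is $2^{2-j}$-accurate by (i). By (ii), $V\subseteq\C_j$, and so $D\subseteq\U_j$. Thus $V_D=(V_{\U_j})_D$ with $\fs\in V_{\U_j}\subseteq\F_j$, and $V_D\subseteq[\F_j](2^{2-j};\ell)$. Let $\sigma=\Diam([\F_j](2^{2-j};\ell))$, and let $M\le q$ be the value of $\oM$ in \eqref{eq:uj}. Then $\Diam(V_D)\le\sigma$, and \eqref{eq:phi1} and \eqref{eq:phi2} give
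\[
\phi_\ell(V_D;q)\le\ophi(\sigma,V_D;q)\le\ophi(\sigma,\F_j;M).
\]
By \eqref{eq:gamma} and the definition of $M$, we get $\gamma_m\le(1200/\tilde K)\,2^{-j-1}\le2^{-j}$, which completes the induction. As $2^{-j_\eps}\le\Gamma_\ell(\eps)$, property (ii) yields $V^{u_{j_\eps}}\subseteq\F(\eps;01)$.

\emph{Label requests.} When an index $k\in(u_{j-1},u_j]$ is examined, the candidate set lies in $V^{u_{j-1}}$, which lies in $\C_j$ by (ii). The number of requests up to index $u_{j_\eps}$ is therefore at most
\[
N=\sum_{j=j_\ell}^{j_\eps}\ \sum_{u_{j-1}<k\le u_j}\mathbf{1}[X_k\in\U_j].
\]
This is a sum of independent indicators with $2\,\E N\le n-s$. So $\E\,2^N\le e^{\E N}\le2^{n-s}$, and $\mathbb{P}(N\ge n)\le2^{-s}$. If $N<n$, the actual run completes the update at $u_{j_\eps}\le u$, and then $\hat h\in V^{u_{j_\eps}}\subseteq\F(\eps;01)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
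For bounded $c:\G\to\mathbb{R}$, define
\[
\Phi_k(c)=\ln\E\exp\Big(\sup_{g}\Big[c(g)+\sum_{i\le k}g(\omega_i)\Big]\Big),\qquad
\Psi_k(c)=\ln\E\exp\Big(-\sup_{g}\Big[c(g)+2\sum_{i\le k}g(\omega_i)\Big]\Big).
\]
We show by induction on $k$ that $\Phi_k(c)+\Psi_k(c)\le3kv$ for all $c$. The lemma is the case $k=q$, $c=0$, and the case $k=0$ is an equality.

Let $a$ be the random function $a(g)=g(\omega_{k+1})$, and let $\psi=\Phi_k(c+a)-\Phi_k(c)$, so that $|\psi|\le1/5$. Convexity of the supremum and the Cauchy--Schwarz inequality give $\Phi_k(c+2a)\ge\Phi_k(c)+2\psi$. Conditioning on $\omega_{k+1}$, and applying the inductive hypothesis to $c+2a$, we find
\begin{align*}
\Phi_{k+1}(c)&=\ln\E\,e^{\Phi_k(c+a)}=\Phi_k(c)+\ln\E\,e^{\psi},\\
\Psi_{k+1}(c)&=\ln\E\,e^{\Psi_k(c+2a)}\le3kv-\Phi_k(c)+\ln\E\,e^{-2\psi}.
\end{align*}
Since $\ln x\le x-1$, it suffices to prove $\E F(\psi)\le2+3v$, where $F(x)=e^x+e^{-2x}$.

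Fix $\eta>0$. Let $Y$ be the supremum in the definition of $\Phi_k(c)$, and let $g^\circ$, a function of $\omega_1,\ldots,\omega_k$, attain it to within $\eta$. Put $\rho=e^Y/\E e^Y$ and $w(z)=\E[\rho\,g^\circ(z)]$. Bounding the supremum in $\Phi_k(c+a)$ below by its term at $g^\circ$, and using Jensen's inequality, we get on $\{\omega_{k+1}=z\}$
\[
\psi\ge\ln\E\big[\rho\,e^{g^\circ(z)-\eta}\big]\ge w(z)-\eta .
\]
The function $w$ is an average of members of $\G$. Hence $w=w(\omega_{k+1})$ has $|w|\le1/5$, $\E w=0$ and $\E w^2\le v$. Now $F$ is decreasing on $(-\infty,1/5]$, because $e^{3/5}<2$, and $e^x\le1+x+\frac35x^2$ for $|x|\le2/5$. Therefore
\[
F(\psi)\le F(w-\eta)\le e^{2\eta}F(w)\le e^{2\eta}(2-w+3w^2).
\]
Take expectations and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Write $A=A(\HH;I)$, $W=W(\HH;I)$ and $\sigma=\Diam(\HH)$. Sums are over $k\in I$, and suprema are over $g\in\G(\HH)$, all of which satisfy $|g|\le\lb$. Set
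\[
r=\sigma\sqrt{qs},\qquad \tau=r\vee5\lb s,\qquad \lambda=s/\tau,\qquad \mu=\lambda^{-1}\ln\E\,e^{\lambda A}\ge0 .
\]
Then $\lambda\lb\le1/5$ and $q\lambda^2\sigma^2\le\lambda r$. Lemma~\ref{lem:product}, applied to the functions $(z,\xi)\mapsto\lambda\xi g(z)$, gives
\begin{equation}\label{eq:lower}
\E\,e^{-2\lambda A}\le e^{\lambda(3r-\mu)} .
\end{equation}

\emph{Comparing $W$ and $\Delta$ with $A$.} Since $\cosh x\ge e^{x^2/3}$ for $|x|\le1$, averaging over the signs alone gives
\begin{equation}\label{eq:W}
\E_\xi\,e^{\lambda A}\ge\sup_g\prod_k\cosh(\lambda g(Z_k))\ge e^{\lambda^2W/3},
\qquad\text{so}\qquad \E\,e^{\lambda^2W/3}\le e^{\lambda\mu}.
\end{equation}
Next let $(Z'_k)$ be an independent copy of the sample, with corresponding suprema $\Delta'$ and $A'$. Swapping $Z_k$ with $Z'_k$ whenever $\xi_k=1$ shows that
\[
J=\sup_g\sum_k\big(g(Z'_k)-g(Z_k)\big)\qquad\text{and}\qquad
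J^\xi=\sup_g\sum_k\xi_k\big(g(Z_k)-g(Z'_k)\big)
\]
have the same law. We have $\Delta\le\E[J\mid Z]$ and $J^\xi\le A+A'$, so by Jensen and Cauchy--Schwarz,
\begin{equation}\label{eq:Delta}
\E\,e^{\lambda\Delta/2}\le\E\,e^{\lambda(A+A')/2}\le e^{\lambda\mu}.
\end{equation}
Likewise, $|\E g(Z_1)|\le\sigma$ gives $A\le\E[J^\xi\mid Z,\xi]+\sigma|\sum_k\xi_k|$, and $J\le\Delta+\Delta'$. Hence $\E A\le2\,\E\Delta+r$. Jensen's inequality in \eqref{eq:lower} gives $\mu\le2\,\E A+3r$. So $B:=\mu+\tau$ satisfies
\begin{equation}\label{eq:B}
B\le4\,\E\Delta+6r+5\lb s .
\end{equation}

\emph{Five events.} Recall that $\lambda\tau=s$. By Markov's inequality, applied to the definition of $\mu$ and to \eqref{eq:Delta}, \eqref{eq:W} and \eqref{eq:lower} in turn, each of
\[
A\le B,\qquad \Delta\le2B,\qquad \lambda W\le3B,\qquad 2A\ge\mu-3r-\tau
\]
fails with probability at most $e^{-s}$. The third implies $\sqrt{sW}\le\sqrt{3\tau B}\le2B$, and the fourth implies $B\le2A+5\tau$. The fifth event is
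\[
\tau\le2\sqrt{sW}+5\lb s .
\]
It is certain unless $\tau=r>5\lb s$. In that case choose $g$ with $\E g(Z_1)^2\ge\sigma^2/2$. The variables $g(Z_k)^2/\lb^2$ lie in $[0,1]$, and their sum has mean $\nu\ge q\sigma^2/(2\lb^2)>8s$. By Chernoff's bound, the sum is at least $\nu/2$ except with probability $e^{-\nu/8}\le e^{-s}$. When it is, $W\ge q\sigma^2/4$, that is, $2\sqrt{sW}\ge r$.

\emph{Conclusion.} When all five events occur,
\[
\Delta\le2B\le4A+10\tau\le4A+20\sqrt{sW}+50\lb s\le T,
\]
and by \eqref{eq:B},
\[
\Delta+T\le(2+12+68)B+752\lb s\le328\,\E\Delta+492\,r+1162\,\lb s<1200\,(\E\Delta+r+\lb s).
\]
Dividing by $q$ finishes the proof.
\end{proof}

\end{document}
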